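\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Id}{\mathbf I}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{O_{\PP}}
\newcommand{\op}{o_{\PP}}
\newcommand{\htheta}{\widehat\theta}
\newcommand{\hgamma}{\widehat\gamma}
\newcommand{\tgamma}{\widetilde\gamma}
\newcommand{\hsigma}{\widehat\sigma}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{The Sharp Sample Size for Chi-Squared Group Inference\\ under Group Sparsity}
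\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many observations are needed for chi-squared inference about a
group of $m$ coefficients in linear regression with a sub-Gaussian design of
unknown covariance. The other coefficients are supported on $g$ out of $M$
groups, containing $s$ variables in total. With $\ell=g\log(eM/g)$ and $m=o(n)$,
we construct an asymptotically $\chi^2_m$ Wald statistic, whose confidence
ellipsoids have the parametric size, as soon as
$n\gg(s+\ell)\ell/\sqrt{\min(m,\ell)}$. For groups of equal size and
$g\le M^{1/2-\nu}$, we prove that no such statistic exists otherwise. The known
guarantee for the de-biased group Lasso requires $n\gg(s+g\log M)^2$ times a
factor that increases with $m$. The sharp requirement is linear in $s$ and
decreases with $m$. Our construction uses exhaustive search. We also give a
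semidefinite program that removes the factor depending on $m$ for the de-biased
group Lasso itself.
\end{abstract}

\section{Introduction}

Let $y\in\R^n$ and $X\in\R^{n\times p}$ be observed from the model
\begin{equation}\label{model}
y=X\beta+\eps,\qquad \eps\sim N(0,\sigma^2\Id_n),
\end{equation}
where $p$ may far exceed $n$ and $\sigma$ is unknown. The target of inference is
$\beta_G$, for a given set $G$ of $m$ variables. We ask when there is a Wald
statistic for $\beta_G$ that behaves like the classical one: its law should be
approximately $\chi^2_m$, and its confidence ellipsoids should have axes of order
at most $\sigma\sqrt{m/n}$.

For one coefficient and an $s$-sparse $\beta$, the de-biased Lasso provides such
a statistic when $n\gg(s\log p)^2$ \citep{ZZ14,VBRD14,JM14}. This cannot be
improved when the design covariance $\Sigma$ is unknown \citep{RSZZ15,CG17}; see
\citet{XH26} for general scalar functionals. \citet{MZ16} extended de-biasing to
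large groups. They assume that $\beta$ is supported on $g$ of $M$ prespecified
groups, with $s$ variables in total. For sub-Gaussian designs and groups of size
$d$, their Theorems~1 and~4 give chi-squared inference when $m=o(n)$ and
\begin{equation}\label{MZ}
n\gg(s+g\log M)^2\Big(1+\frac{m}{d+\log M}\Big).
\end{equation}

Other chi-squared confidence sets were proposed by \citet{VS16} and
\citet{SV18}. For the sparse group Lasso, \citet{CZZ22} obtained intervals when
$n$ exceeds the square of the model complexity, as in (\ref{MZ}). The square can
be avoided when $\Sigma$ is known or the relevant columns of $\Sigma^{-1}$ are
sparse \citep{JM18,BK19,BZ22,BZ23}. Under such assumptions \citet{BR21} obtained
chi-squared ellipsoids in multi-task regression, and one of their conditions
involves a product like the numerator of (\ref{sharp}) below. The group tests of
\citet{GRBC21} and \citet{YGZ22} allow $m>n$, but need sparsity below $\sqrt n$.
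The former is conservative, and the latter needs the regression of $X_G$ on the
other variables to be weak, sparse or known. For a general unknown $\Sigma$, we
know of no result that identifies the sample size needed in this problem once $m$
or $d$ grows.

This paper identifies it. Put
\[
\ell=g\log(eM/g),\qquad k=s+\ell .
\]
Thus $k/n$ is the squared estimation error under group sparsity \citep{HZ10}, and
$\ell$ is the part of $k$ paid for not knowing the active groups. We prove that
\begin{equation}\label{sharp}
\Delta_n:=\frac{k\,\ell}{n\sqrt{m\wedge\ell}}\longrightarrow0
\end{equation}
is sufficient, with no sparsity assumed of $\beta_G$ or $\Sigma^{-1}$. We also
prove that it is necessary for groups of equal size with $g\le M^{1/2-\nu}$.
Condition (\ref{sharp}) improves (\ref{MZ}) in two ways. The square $k^2$ becomes
$k\ell$, which is a gain even for $m=1$. In addition, a large target group lowers
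the requirement, whereas in (\ref{MZ}) it raises it.

The usual analysis makes the norm of the bias negligible. We instead correct the
squared norm of the score, for which an error $o(\sqrt m)$ is enough. Several
ingredients are borrowed. The score is chosen by constrained optimization, and an
ideal score proves feasibility, as in \citet{JM14} and \citet{MZ16}. Deleting the
diagonal of a quadratic form comes from jackknife instrumental variables
\citep{AIK99,MS22} and is also used by \citet{YGZ22}. Cross-fitting on three
folds is in the spirit of \citet{NR18}. Our comparison of pairs of models adapts
ideas of \citet{CL04}, \citet{GL11} and \citet{JN20}. The lower bound extends the
scalar construction of \citet{RSZZ15} and \citet{CG17} by hiding, in addition, a
direction in $\R^m$.

Section~\ref{sec:inf} states the main theorem and develops the procedure under a
working assumption, which is verified in Section~\ref{sec:work}.
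Section~\ref{sec:lower} proves necessity, and Section~\ref{sec:disc} discusses
what remains open. Three technical proofs are in the Appendix.

We write $\|\cdot\|_2$, $\|\cdot\|_S$ and $\|\cdot\|_F$ for the Euclidean,
spectral and Frobenius norms, and
\[
\|E\|_{(\ell)}=\|E\|_F+\sqrt\ell\,\|E\|_S
\le\big(\sqrt{\operatorname{rank}E}+\sqrt\ell\big)\|E\|_S .
\]
The Loewner order is $\preceq$, and $\psi_1,\psi_2$ are the usual Orlicz norms.
For $A\in\R^{n\times n}$ and $I\subseteq\{1,\dots,n\}$, the matrix $A_{[I]}$
agrees with $A$ on $I\times I$ and vanishes elsewhere. All dimensions may depend
on $n$. The constants $c,C$ are positive, do not depend on $n$, and may change
between occurrences.

\section{Group Inference}\label{sec:inf}

Subsections~\ref{sub:set} and~\ref{sub:main} give the setting and the main
result. Subsections~\ref{sub:bias}--\ref{sub:feas} construct the statistic.
Subsection~\ref{sub:convex} gives a convex alternative.

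\subsection{Group structure and regular pivots}\label{sub:set}

Let $G_1,\dots,G_M$ partition $\{1,\dots,p\}$, and let $G_S=\cup_{j\in S}G_j$.
The set $G$ need not be a union of groups. Write
\[
U=X_G,\quad W=X_{-G},\quad W_S=X_{G_S\setminus G},\quad
\theta=\beta_G,\quad\gamma=\beta_{-G},
\]
so that $y=U\theta+W\gamma+\eps$. For $1\le g\le M$ and $s\ge1$, let
\[
\cS=\{S\subseteq\{1,\dots,M\}:|S|\le g,\ |G_S\setminus G|\le s\},
\]
and let $\cS_q$ consist of the unions of $q$ members of $\cS$. Then
$|\cS_q|\le e^{q\ell}$.

Fix $K_0\ge2$. The class $\cP_n$ consists of all laws (\ref{model}) with the
following properties.
\begin{itemize}
\item The rows $x_i$ of $X$ are iid, centered and independent of $\eps$. Their
covariance $\Sigma$ has eigenvalues in $[1/K_0,K_0]$, and
$\|x_i^Tb\|_{\psi_2}\le K_0\|\Sigma^{1/2}b\|_2$ for all $b$.
\item The vector $\gamma$ is supported in $G_{S^*}\setminus G$ for some
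$S^*\in\cS$, while $\theta\in\R^m$ and $\sigma>0$ are arbitrary.
\end{itemize}
For suitable $K_0$ this contains the random design model of \citet{MZ16}, in
which the whole of $\beta$ is group sparse. All $\Op$ and $\op$ statements hold
along every sequence of laws in $\cP_n$, and hence uniformly.

Given statistics $\htheta\in\R^m$ and $\widehat J=\widehat J^T\in\R^{m\times m}$,
put $T(b)=(\htheta-b)^T\widehat J(\htheta-b)$. We call $T$ a \emph{regular
chi-squared pivot} if, for some $c>0$,
\begin{equation}\label{regular}
\sup_{\PP\in\cP_n}\sup_t\big|\PP\{T(\theta)\le t\}-\PP\{\chi^2_m\le t\}\big|\to0,
\qquad
\inf_{\PP\in\cP_n}\PP\{\sigma^2\widehat J\succeq cn\Id_m\}\to1 .
\end{equation}
The first property gives asymptotically exact confidence ellipsoids for $\beta_G$
and $X_G\beta_G$, and $p$-values for $\beta_G=0$. The second says that the
ellipsoids have the parametric size. The benchmark for $\sigma^2\widehat J/n$ is
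the efficient information matrix $\Omega=\{(\Sigma^{-1})_{G,G}\}^{-1}$.

\subsection{The sample size condition}\label{sub:main}

Fix one of the criteria $\Phi(V)=(\det V)^{1/m}$ and $\Phi(V)=\lambda_{\min}(V)$.
They govern the volume radius and the longest axis of an ellipsoid, respectively.

\begin{theorem}\label{th:main}
Suppose $m+k=o(n)$.

(i) If $\Delta_n\to0$, the statistic defined by (\ref{est}), (\ref{opt}),
(\ref{select}) and (\ref{minmax}) is a regular chi-squared pivot, and
$\Phi(\sigma^2\widehat J/n)\ge(1-\op(1))\Phi(\Omega)$.

(ii) Suppose that, for some $d=d_n$ and a fixed $\nu\in(0,1/2)$,
\begin{equation}\label{rich}
|G_j\setminus G|=d\ \text{ for at least $M/2$ indices $j$},\qquad
s=gd,\qquad g\le M^{1/2-\nu}.
\end{equation}
Then a regular chi-squared pivot exists only if $\Delta_n\to0$.
\end{theorem}

Part (i) is proved at the end of Section~\ref{sec:work}, and part (ii) in
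Section~\ref{sec:lower}. The table compares the two conditions, ignoring
logarithmic factors.
\begin{center}
\begin{tabular}{lcc}
\hline
Setting & Condition (\ref{MZ}) & Condition (\ref{sharp})\\
\hline
$g$ bounded, $m\le d$ & $d\ll n^{1/2}$ & $d\ll n$\\
$m=d=g$ & $s\ll n^{1/2}$ & $s\ll n^{4/5}$\\
$d=1$, $m=n^{2/3}$ & $s\ll n^{1/6}$ & $s\ll n^{2/3}$\\
\hline
\end{tabular}
\end{center}

\subsection{Bias correction for a quadratic form}\label{sub:bias}

Let $u_i$ and $w_i$ be the rows of $U$ and $W$. The ideal score matrix
$Z\in\R^{n\times m}$ has rows
$z_i=\Omega^{-1/2}(u_i-\Sigma_{G,-G}\Sigma_{-G,-G}^{-1}w_i)$. They are isotropic,
with $\E z_iw_i^T=0$ and $\E z_iu_i^T=\Omega^{1/2}$. Define
\begin{equation}\label{H}
D=\operatorname{diag}(\|z_i\|_2^2/n),\qquad H=ZZ^T/n-D .
\end{equation}
An error $h$ in estimating $\gamma$ contributes $\|Z^TWh\|_2^2/n$ to the squared
score. For large $m$ most of this comes from $D$, which is the reason to work
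with $H$. Since $H$ is unknown, we use a symmetric matrix $A$ with zero diagonal
that is computed from $X$.

Split the rows into folds $I_1,I_2,I_3$ whose sizes differ by at most one. Fold
indices are read modulo $3$. Put
\[
A_f=A_{[I_{f+1}\cup I_{f+2}]}-A_{[I_{f+2}]},\qquad B_f=W^TA_fW .
\]
Then $A=A_1+A_2+A_3$, and the rows and columns of $A_f$ indexed by $I_f$ vanish.
Let $\hgamma_f$ estimate $\gamma$ from fold $f$, with error
$h_f=\hgamma_f-\gamma$. Let $\widehat b_f$ estimate the remaining bias
$h_f^TB_fh_f$. Define
\[
Q(b)=\sum_{f=1}^3\big\{(y-Ub-W\hgamma_f)^TA_f(y-Ub-W\hgamma_f)-\widehat b_f\big\},
\qquad V=U^TAU,
\]
and, when $V$ is positive definite,
\begin{equation}\label{est}
\htheta=\argmin_bQ(b),\qquad \hsigma^2=-Q(\htheta)/m,\qquad
\widehat J=V/\hsigma^2 .
\end{equation}
The matrix $A$ is indefinite, and we shall see that $Q(\htheta)<0$ with
probability tending to one. Whenever the construction fails, we set $\htheta=0$
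and $\widehat J=0$. Since $Q$ is quadratic with Hessian $2V$,
\begin{equation}\label{TQ}
T(b)=m+Q(b)/\hsigma^2 .
\end{equation}
Because of this identity, consistency of $\hsigma^2$ suffices. No rate is needed,
however large $m$ is.

\subsection{An optimization strategy and a working assumption}\label{sub:opt}

Let $K$ be a constant, and set
\[
\eta=\Big(\frac{m+\log n}{n}\Big)^{1/4},\qquad
r_1^2=k(m+\ell)+\log^2n,\qquad r_2=(k+\log^2n)\sqrt{m+\ell}.
\]
Consider the following problem, over symmetric $A\in\R^{n\times n}$ with zero
diagonal and orthogonal projections $P$ of rank $m$:
\begin{equation}\label{opt}
\begin{aligned}
\text{maximize }\ &\Phi(U^TAU)\\
\text{subject to }\ &\|A-P\|_S\le\eta,\quad\|A-P\|_F\le\eta\sqrt m,\quad
U^TAU\succeq n\Id_m/(2K_0),\\
&\|A_fW_R\|_{(\ell)}\le Kr_1,\quad\|W_R^TA_fW_R\|_{(\ell)}\le Kr_2
\quad(f\le3,\ R\in\cS_4).
\end{aligned}
\end{equation}
The feasible set is compact. Solutions are taken to be measurable functions of
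$X$ alone.

\medskip\noindent\textbf{Working assumption.} \emph{Each $\hgamma_f$ is a
function of $X$ and $y_{I_f}$, and is unchanged when a vector $Ub$ is added to
$y$. Moreover,}
\begin{equation}\label{work}
\|A_fWh_f\|_2=\Op\Big(\frac{\sigma r_1}{\sqrt n}\Big),\qquad
|\widehat b_f-h_f^TB_fh_f|=\Op\Big(\frac{\sigma^2r_2\sqrt\ell}{n}\Big).
\end{equation}

\begin{theorem}\label{th:pivot}
Suppose that $m+k=o(n)$, that $(A,P)$ is feasible for (\ref{opt}) with
probability tending to one, and that the working assumption holds.

(i) We have $\sqrt n(\htheta-\theta)=\sqrt n\,V^{-1}U^TA\eps+\mathrm{Rem}$ with
$\|\mathrm{Rem}\|_2=\Op(\sigma r_1/\sqrt n)$.

(ii) If $\Delta_n\to0$, then $\hsigma^2/\sigma^2=1+\op(1)$ and
$T(\theta)=\|P\eps\|_2^2/\sigma^2+\op(\sqrt m)$. Consequently (\ref{regular})
holds.

(iii) Let $\Delta_n\to0$ and $n\|\theta\|_2^2/\sigma^2=O(\sqrt m)$. Suppose that
$k\sqrt m=o(n)$, or that $\theta$ is uniform on a sphere about the origin and
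independent of $(X,\eps)$. Then
\[
T(0)=\|P(\eps+U\theta)\|_2^2/\sigma^2+\op(\sqrt m).
\]
\end{theorem}

In (i), $\htheta$ is the minimizer of $Q$, whatever the sign of $Q(\htheta)$.
Given $X$, the leading term is Gaussian, with covariance known up to $\sigma^2$.
So the expansion with $\|\mathrm{Rem}\|_2=\op(\sigma)$ sought by \citet{MZ16}
holds when $n\gg k(m+\ell)$. In (iii), the leading term is conditionally
noncentral $\chi^2_m$ with noncentrality $\|PU\theta\|_2^2/\sigma^2$, as for the
classical test.

\begin{proof}[Proof of Theorem \ref{th:pivot}]
Measure $y$ in units of $\sigma$. We work on the event that $(A,P)$ is feasible
and $\|U\|_S\le C\sqrt n$; see Lemma~\ref{lem}(i) below. On this event
$\|V^{-1/2}U^T\|_S\le C$. Put $e=A\eps-\sum_fA_fWh_f$. Since
$y-U\theta-W\hgamma_f=\eps-Wh_f$,
\begin{equation}\label{expand}
Q(b)=Q(\theta)-2(b-\theta)^TU^Te+(b-\theta)^TV(b-\theta).
\end{equation}
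Hence $\htheta-\theta=V^{-1}U^Te$, and (i) follows from (\ref{work}).

(ii) We have $\ell^{3/2}\le n\Delta_n$, so $\ell=o(n^{2/3})$. Therefore
\begin{equation}\label{small}
\frac{r_1^2}{nm}\le\frac kn+\Delta_n+\frac{\log^2n}{n}\to0,\qquad
\frac{r_2\sqrt\ell}{n\sqrt m}\le\sqrt2\Big(\Delta_n+\frac{\ell\log^2n}{n}\Big)\to0 .
\end{equation}
Let $\chi=\|P\eps\|_2^2$, which has the $\chi^2_m$ law, and decompose
\[
Q(\theta)=\eps^TA\eps-2\sum_f\eps^TA_fWh_f+\sum_f(h_f^TB_fh_f-\widehat b_f).
\]
Given $X$, the variable $\eps^T(A-P)\eps$ has mean $-m$ and variance at most
$2\eta^2m$. Given $X$ and $\eps_{I_f}$, the vector $A_fWh_f$ is fixed and
vanishes on $I_f$. Thus $\eps^TA_fWh_f$ is conditionally
$N(0,\|A_fWh_f\|_2^2)$. By (\ref{work}) and (\ref{small}),
\begin{equation}\label{Qtheta}
Q(\theta)=\chi-m+\op(\sqrt m).
\end{equation}

Next, $\|e-P\eps\|_2=\Op(\eta\sqrt m+r_1/\sqrt n)=\op(\sqrt m)$. Since
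$\|V-U^TPU\|_S\le C\eta n$, the matrix $PU$ has rank $m$, so
$PU(U^TPU)^{-1}U^TP=P$. This gives $\|V^{-1/2}U^TP\eps\|_2^2=(1+O(\eta))\chi$.
By (\ref{expand}) and (\ref{Qtheta}),
\[
m\hsigma^2=\|V^{-1/2}U^Te\|_2^2-Q(\theta)=\chi-(\chi-m)+\op(m)=m+\op(m).
\]
As $\chi-m=\Op(\sqrt m)$, (\ref{TQ}) yields $T(\theta)=\chi+\op(\sqrt m)$. The
distribution functions of $\chi^2_m/\sqrt m$, $m\ge1$, are uniformly
equicontinuous. This proves the first part of (\ref{regular}). The second part
follows from $V\succeq n\Id_m/(2K_0)$.

(iii) Here $\|U\theta\|_2=O(m^{1/4})$. Hence
$\theta^TV\theta=\|PU\theta\|_2^2+o(\sqrt m)$ and
$\theta^TU^T(A-P)\eps=\Op(\eta m^{1/4})$. By Cauchy--Schwarz,
$\theta^TU^TA_fWh_f=\Op(m^{1/4}r_1/\sqrt n)$. This is $\op(\sqrt m)$ if
$k\sqrt m=o(n)$, because $r_1^2/(n\sqrt m)\le k\sqrt m/n+\Delta_n+\log^2n/n$. If
$\theta$ is uniform on a sphere, it is independent of $U^TA_fWh_f$. The bound
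then improves by a factor $m^{-1/2}$, and (\ref{small}) suffices. In both cases
(\ref{expand}) gives
$Q(0)=\|P(\eps+U\theta)\|_2^2-m+\op(\sqrt m)=\Op(\sqrt m)$. Now apply (\ref{TQ}).
\end{proof}

\subsection{Feasibility for random designs}\label{sub:feas}

\begin{theorem}\label{th:feas}
Suppose $m+k=o(n)$, and let $K$ be sufficiently large in terms of $K_0$. Let
$P^o$ be the projection onto the range of $Z$. Then $(H,P^o)$ is feasible for
(\ref{opt}) with probability tending to one, and $\|U^THU/n-\Omega\|_S=\op(1)$.
\end{theorem}

The proof rests on the next lemma, which is proved in the Appendix. Part (i) is
standard. In part (ii), the second bound would be of order $m+t$ if the diagonal
were kept.

\begin{lemma}\label{lem}
The following hold with constants depending only on $K_0$.

(i) Suppose $m+k=o(n)$. With probability tending to one,
$\|D\|_S\le C(m+\log n)/n$, and for all $f\le3$ and $R\in\cS_4$ the rows $I_f$ of
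$(U,W_R)$ form a matrix with singular values in $[c\sqrt n,C\sqrt n]$. Moreover,
\[
\|Z^TZ/n-\Id_m\|_S+\|Z^TU/n-\Omega^{1/2}\|_S+\|D\|_F/\sqrt m=\Op(\sqrt{m/n}).
\]

(ii) Let $t\ge1$ and $m+t\le n$. Fix $I\subseteq\{1,\dots,n\}$ and a matrix $Y$
made of at most $t$ specified columns of $W$. Let $Z_I$ and $Y_I$ retain the rows
in $I$. With probability at least $1-2e^{-t}$,
\[
\|Z_I^TY_I\|_S\le C\sqrt{n(m+t)},\qquad\|Y^TH_{[I]}Y\|_S\le C\sqrt{t(m+t)} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:feas}]
When $Z$ has rank $m$, the matrix $ZZ^T/n-P^o$ has rank at most $m$ and spectral
norm $\|Z^TZ/n-\Id_m\|_S$. By Lemma~\ref{lem}(i),
\[
\|H-P^o\|_S+\|H-P^o\|_F/\sqrt m=\Op(\eta^2).
\]
Also $U^THU/n=(U^TZ/n)(Z^TU/n)-U^TDU/n$ is within $\op(1)$ of $\Omega$ in
spectral norm. Since $\Omega\succeq\Id_m/K_0$, the first three constraints hold
with probability tending to one.

It suffices to check the other two with $H_{[I]}$ in place of $A_f$, where $I$ is
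a fold or a union of two folds. Apply Lemma~\ref{lem}(ii) with $t=5k+\log n$ to
these six sets and to every $Y=W_R$, $R\in\cS_4$. The total failure probability
is at most $12e^{4\ell-t}\le12/n$.

The matrix $(ZZ^T)_{[I]}W_R/n$ has rank at most $m\wedge4s$ and spectral norm at
most $C\sqrt{m+t}$. Let $q=(m\wedge s)+\ell$, so that $q\le\min(k,m+\ell)\le r_1$.
Then
\[
\|(ZZ^T)_{[I]}W_R/n\|_{(\ell)}^2\le Cq(m+k+\log n)\le Cr_1^2,\qquad
\|D_{[I]}W_R\|_{(\ell)}^2\le\frac{Ck(m+\log n)^2}{n}\le Cr_1^2 .
\]
Thus $\|H_{[I]}W_R\|_{(\ell)}\le Cr_1$.

Finally let $\bar k=k+\log^2n$, so that $t\le5\bar k$. If $m\ge\bar k$, the
second bound in Lemma~\ref{lem}(ii) gives
$\|W_R^TH_{[I]}W_R\|_{(\ell)}\le C\sqrt k\sqrt{\bar km}\le Cr_2$. If $m<\bar k$,
we bound the two terms of $H$ separately. The matrix $W_R^T(ZZ^T)_{[I]}W_R/n$ has
rank at most $m$ and spectral norm at most $C\bar k$. Hence
\[
\|W_R^TH_{[I]}W_R\|_{(\ell)}\le C\sqrt{m+\ell}\,\bar k+C\sqrt k\,(m+\log n)\le Cr_2 .
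\qedhere
\]
\end{proof}

\subsection{A convex program for the de-biased group Lasso}\label{sub:convex}

Part of the gain is available by convex optimization, without knowledge of
$(g,s)$. In this subsection only, we assume as in \citet{MZ16} that all of
$\beta$ is supported on at most $g$ groups with at most $s$ variables. Let
$k_0=s+g\log M$ and $\lambda_j=|G_j|^{1/2}+(2\log M)^{1/2}$. Let
$(\widehat\beta^{(0)},\hsigma_0)$ be an initial estimator whose error
$h=\widehat\beta^{(0)}-\beta$ satisfies
\begin{equation}\label{init}
\Big|\frac{\sqrt n\,\hsigma_0}{\|\eps\|_2}-1\Big|+\frac{\|h\|_2^2}{\sigma^2}
+\sum_{j=1}^M\frac{\lambda_j\|h_{G_j}\|_2}{\sigma\sqrt n}=\Op(k_0/n).
\end{equation}
The scaled group Lasso has this property when $k_0+\max_j|G_j|=o(n)$
\citep[Theorems~6 and~7 and Proposition~2]{MZ16}.

Write $W_j=W_{\{j\}}$ and $\cJ=\{j:\lambda_j^2\le m\}$. The following problem is
over $L\in\R^{n\times m}$ and symmetric block matrices
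$E=(E_{jj'})_{j,j'\in\cJ}$:
\begin{equation}\label{sdp}
\begin{aligned}
\text{minimize }\ &\|L\|_S\\
\text{subject to }\ &L^TU=n\Id_m,\qquad
\|L^TW_j\|_S\le K\sqrt{n(m+\lambda_j^2)}\quad(j\le M),\\
&W_{\cJ}^TLL^TW_{\cJ}\preceq K(m+\log n)W_{\cJ}^TW_{\cJ}+nE,\qquad
\|E_{jj'}\|_S\le K\sqrt m\,\lambda_j\lambda_{j'} .
\end{aligned}
\end{equation}
By Schur complements, it is a semidefinite program of size polynomial in $n$ and
$p$.

\begin{theorem}\label{th:sdp}
Suppose $M\to\infty$, $m+\max_j|G_j|=o(n)$, $k_0^2=o(n)$ and (\ref{init}). Let
$K$ be sufficiently large in terms of $K_0$. Then (\ref{sdp}) is feasible with
probability tending to one. For a solution $L$, put
\[
\htheta=\widehat\beta^{(0)}_G+L^T(y-X\widehat\beta^{(0)})/n,\qquad
\widehat J=n^2(L^TL)^{-1}/\hsigma_0^2 .
\]
Then $\sup_t|\PP\{T(\theta)\le t\}-\PP\{\chi^2_m\le t\}|\to0$ and
$\lambda_{\min}(\sigma^2\widehat J/n)\ge(1-\op(1))\lambda_{\min}(\Omega)$.
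\end{theorem}

Thus a change of score matrix alone removes the second factor in (\ref{MZ}). The
proof is in the Appendix.

\section{Verification of Working Assumption}\label{sec:work}

A bound that is uniform over all group sparse vectors costs a factor $\sqrt k$.
The second part of (\ref{work}) allows only $\sqrt\ell$. We achieve this by
reducing to least squares fits on the at most $e^\ell$ models of the form
$S^*\cup S$.

For $R\in\cS_2$, regress $y$ on $(U,W_R)$ by least squares using the rows $I_f$.
Let $\tgamma_{f,R}\in\R^{p-m}$ be the coefficient of $W_R$, padded with zeros.
Define the seminorm
\[
N_f(h)=r_1^{-1}\|A_fWh\|_2+r_2^{-1}\max_{R\in\cS_2}\|W_R^TA_fWh\|_2 .
\]
With ties broken in a fixed order, the estimators are
\begin{align}
\hgamma_f&=\tgamma_{f,\widehat S_f},\qquad
\widehat S_f=\argmin_{S\in\cS}\ \max_{S'\in\cS}
N_f(\tgamma_{f,S}-\tgamma_{f,S\cup S'}),\label{select}\\
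\widehat b_f&=\min_{S\in\cS}\ \max_{S'\in\cS}b_f(S\cup S'),\qquad
b_f(R)=(\hgamma_f-\tgamma_{f+1,R})^TB_f(\hgamma_f-\tgamma_{f+2,R}).\label{minmax}
\end{align}
Neither rule involves $\sigma$.

\begin{theorem}\label{th:work}
Suppose that $m+k=o(n)$ and that $(A,P)$ is feasible for (\ref{opt}) with
probability tending to one. Then (\ref{select}) and (\ref{minmax}) satisfy the
working assumption, on a set of designs whose probability tends to one.
\end{theorem}

\begin{proof}
Condition on a design for which $(A,P)$ is feasible and the singular value bounds
of Lemma~\ref{lem}(i) hold. Each $\tgamma_{f,R}$ depends on $y$ only through
$y_{I_f}$, and is unchanged when $Ub$ is added to $y$. The same is therefore true
of $\hgamma_f$.

Let $\cR=\{S^*\cup S:S\in\cS\}$. For $R\in\cR$, the error
$\xi_{f,R}=\tgamma_{f,R}-\gamma$ is a linear function of $\eps_{I_f}$. It is
centered Gaussian, is supported in $G_R\setminus G$, and has covariance at most
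$C\sigma^2\Id/n$. Let $E$ be a fixed matrix, and let $E_R$ consist of its columns
in $G_R\setminus G$. Gaussian concentration gives
\[
\PP\big\{\|E\xi_{f,R}\|_2>C\sigma n^{-1/2}(\|E_R\|_F+\sqrt{2x}\,\|E_R\|_S)\big\}
\le e^{-x}.
\]
Apply this with $E=A_{f'}W$ and with $E=W_{R'}^TA_{f'}W$, for $f'\le3$ and
$R'\in\cS_2$. In the second case $E_R$ is a submatrix of
$W_{R\cup R'}^TA_{f'}W_{R\cup R'}$, and $R\cup R'\in\cS_4$. So (\ref{opt}) bounds
$\|E_R\|_{(\ell)}$ in both cases. There are at most $18e^{3\ell}$ events, and for
$x=(3+u)\ell$ their total probability is at most $18e^{-u}$. Therefore
\begin{equation}\label{Nstar}
N^*:=\max_{f,f'}\max_{R\in\cR}N_{f'}(\xi_{f,R})=\Op(\sigma/\sqrt n).
\end{equation}

At $S=S^*$ the criterion in (\ref{select}) is at most $2N^*$. Hence the same
holds at $\widehat S_f$. Taking $S'=S^*$ there, we get
\begin{equation}\label{Nh}
N_f(h_f)\le N_f(\tgamma_{f,\widehat S_f}-\tgamma_{f,\widehat S_f\cup S^*})
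+N_f(\xi_{f,\widehat S_f\cup S^*})\le3N^* .
\end{equation}
This proves the first part of (\ref{work}).

In (\ref{minmax}), take $S'=S^*$ for a lower bound and $S=S^*$ for an upper
bound. This gives
\begin{equation}\label{sandwich}
\min_{R\in\cR}b_f(R)\le\widehat b_f\le\max_{R\in\cR}b_f(R).
\end{equation}
For $R\in\cR$,
\[
b_f(R)-h_f^TB_fh_f=-\xi_{f+1,R}^TB_fh_f-\xi_{f+2,R}^TB_f(h_f-\xi_{f+1,R}).
\]
The first term is centered Gaussian given $\eps_{I_f}$. The second is centered
Gaussian given $\eps_{I_f\cup I_{f+1}}$. Their conditional standard deviations
are at most $C\sigma n^{-1/2}r_2$ times $N_f(h_f)$ and $N_f(h_f-\xi_{f+1,R})$,
respectively. By (\ref{Nstar}) and (\ref{Nh}), these are $\Op(\sigma^2r_2/n)$
uniformly in $R$. After division by its conditional standard deviation, when that
is nonzero, each term is standard normal. The largest absolute value among these
at most $2e^\ell$ variables is $\Op(\sqrt\ell)$. With (\ref{sandwich}), this
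proves the second part of (\ref{work}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
By Theorem~\ref{th:feas}, (\ref{opt}) has a solution with probability tending to
one. It satisfies $\Phi(V/n)\ge\Phi(U^THU/n)\ge(1-\op(1))\Phi(\Omega)$, because
$\Phi$ is monotone and homogeneous of degree one. Theorem~\ref{th:work} supplies
the working assumption, and Theorem~\ref{th:pivot}(ii) completes the proof.
\end{proof}

\section{Necessity of the Sample Size Condition}\label{sec:lower}

Assume (\ref{rich}), $m+k=o(n)$ and $M\to\infty$. We build two mixtures of laws
in $\cP_n$ that cannot be told apart. With $c_0=\nu/36$, define positive numbers
$\tau,\alpha,\rho$ by
\[
n\tau^2=c_0\sqrt{k\ell},\qquad n\alpha^2=c_0\sqrt{k(m+\ell)},\qquad\rho=\alpha\tau .
\]
All three tend to zero, and
\begin{equation}\label{rho}
n\rho^2=c_0^2\,k\sqrt{\ell(m+\ell)}/n\ge c_0^2\sqrt m\,\Delta_n .
\end{equation}

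Let $a$ be uniform on $\{\pm m^{-1/2}\}^m$. Among the groups with
$|G_j\setminus G|=d$, form $g$ disjoint blocks of $M'=\lfloor M/(2g)\rfloor$
groups. Choose one group uniformly from each block. Let $v\in\R^{p-m}$ have
independent symmetric entries $\pm s^{-1/2}$ on the chosen sets $G_j\setminus G$,
and zeros elsewhere. All these choices are independent. Given $(a,v)$, draw
independent observations with $y_i\sim N(0,1)$ from one of the two models
\begin{align}
(u_i,w_i)\mid y_i&\sim N\big(y_i(\rho a,\tau v),\Lambda\big),\qquad
\Lambda=\begin{pmatrix}\Id_m&\alpha av^T\\ \alpha va^T&\Id_{p-m}\end{pmatrix},
\label{null}\\
(u_i,w_i)\mid y_i&\sim N\big(y_i(\rho a,0),\Id_p\big).\label{alt}
\end{align}
In general, if $x_i\mid y_i\sim N(y_ib,\Lambda)$, then (\ref{model}) holds with
$\Sigma=\Lambda+bb^T$, $\sigma^2=(1+b^T\Lambda^{-1}b)^{-1}$ and
$\beta=\sigma^2\Lambda^{-1}b$. Since $\Lambda(0,\tau v)=(\rho a,\tau v)$, model
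(\ref{null}) has $\theta=0$ and $\gamma=\tau v/(1+\tau^2)$. Model (\ref{alt}) has
$\gamma=0$ and
\[
\theta=\delta_a:=\rho a/(1+\rho^2).
\]
In both models $\sigma\to1$ and $\|\Sigma-\Id\|_S\to0$, so both lie in $\cP_n$
for large $n$. Let $\PP_0$ and $\PP_1$ be the laws of $(X,y)$ under (\ref{null})
and (\ref{alt}), averaged over $(a,v)$.

\begin{proposition}\label{prop}
The total variation distance between $\PP_0$ and $\PP_1$ tends to zero.
\end{proposition}

The proof is in the Appendix. Note that $n\rho^2$ may be much larger than
$\sqrt m$, in which case the association between $U$ and $y$ is plainly visible.
What the data do not reveal is whether it passes through $W$.

Proposition~\ref{prop} does not rule out a pivot at once, because $\rho$ can be
far smaller than the radius $\sqrt{m/n}$ of a confidence ellipsoid. A symmetry
argument closes this gap.

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
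Suppose that $T$ satisfies (\ref{regular}) and that $\Delta_n$ is bounded away
from zero along a subsequence. We work along it. Since $\Delta_n\le k\ell/n$ and
$k=o(n)$, we have $\ell\to\infty$. As $\ell\le M$, also $M\to\infty$.

Draw $\vartheta\sim N(0,\Id_m)$ independently of everything else, and compute $T$
from $(X,y+U\vartheta)$. Under $\PP_0$ the true coefficient of $U$ is now
$\vartheta$. By (\ref{regular}), the law of $T(\vartheta)$ approaches $\chi^2_m$
in Kolmogorov distance. By Proposition~\ref{prop} the same holds under $\PP_1$,
where the true coefficient is $\theta=\vartheta+\delta_a$.

In this second experiment, replace the law $N(\delta_a,\Id_m)$ of $\theta$ given
$a$ by $N(0,\Id_m)$, keeping the law of the data given $(a,\theta)$. This costs
at most $\rho$ in total variation. In the new experiment $T(\theta-\delta_a)$ is
therefore still asymptotically $\chi^2_m$. So is $T(\theta)$, by (\ref{regular}).
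The parameters $\Sigma$, $\gamma$ and $\sigma$ of (\ref{alt}) are unchanged by
$a\mapsto-a$, and $\theta$ is now independent of $a$. Hence $T(\theta+\delta_a)$
has the same law as $T(\theta-\delta_a)$. On the other hand, (\ref{regular}) and
(\ref{rho}) show that, with probability tending to one,
\[
T(\theta+\delta_a)+T(\theta-\delta_a)-2T(\theta)
=2\delta_a^T\widehat J\delta_a\ge c\sqrt m .
\]

Center the three statistics at $m$ and divide them by $\sqrt m$. Pass to a
subsequence along which $m$ is constant or diverges and the three converge
jointly in law, to $(Y_+,Y_-,Y_0)$. Each limit is integrable with mean zero. Yet
$Y_++Y_--2Y_0\ge c>0$ almost surely, a contradiction.
\end{proof}

\begin{remark}
The proof uses that $\theta$ is unrestricted. If $G$ is one of the groups, every
$\beta$ in the proof is supported on at most $g+1$ groups with at most $s+m$
variables. So when $m=O(k)$, condition (\ref{sharp}) is also necessary in the
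smaller model of \citet{MZ16} with those sparsity levels.
\end{remark}

The same tools give the minimax rate for estimating $\beta_G$. For $m=d=1$ it is
the familiar rate $n^{-1/2}+s\log p/n$.

\begin{corollary}
Suppose $m+k=o(n)$, and let $\epsilon_n=\sqrt{m/n}+\sqrt{k\ell}/n$. The minimizer
$\htheta$ of $Q$ satisfies $\|\htheta-\theta\|_2=\Op(\sigma\epsilon_n)$ uniformly
over $\cP_n$. Under (\ref{rich}), no estimator has error $\op(\sigma\epsilon_n)$
uniformly over $\cP_n$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorems~\ref{th:pivot}(i), \ref{th:feas}
and~\ref{th:work}, since $\|A\|_F\le2\sqrt m$ and $r_1/n=O(\epsilon_n)$. For the
lower bound, along a subsequence with $k\ell\le nm$ use the classical rate
$\sigma\sqrt{m/n}$ for known $\gamma$. Along a subsequence with $k\ell>nm$ we
have $M\ge\ell\to\infty$ and $\|\delta_a\|_2\ge c\sqrt{k\ell}/n\ge c\epsilon_n/2$.
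An estimator with error $\op(\sigma\epsilon_n)$ would then distinguish $\PP_0$
from $\PP_1$, contradicting Proposition~\ref{prop}.
\end{proof}

\section{Summary and Discussion}\label{sec:disc}

Under (\ref{rich}) and $m+k=o(n)$, a regular chi-squared pivot exists exactly
when $n\gg k\ell/\sqrt{m\wedge\ell}$. The number of active nuisance variables
enters linearly, as it does for least squares. The extra factor is due entirely
to not knowing the active groups, and it falls from $\ell$ to $\sqrt\ell$ as the
target group grows.

Two questions remain open. First, the procedure of Theorem~\ref{th:main} searches
over sets of groups and uses upper bounds $(g,s)$ on the sparsity. Convex
optimization covers $n\gg(s+g\log M)^2$ by Theorem~\ref{th:sdp}, but we do not
know whether (\ref{sharp}) can be attained in polynomial time. Model (\ref{null})
hides a sparse canonical correlation, so a barrier of the kind studied by
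\citet{XH26} is possible. Second, when $m\gg\ell$ and $k\sqrt m$ is not $o(n)$,
Theorem~\ref{th:pivot}(iii) gives the classical local power only on average over
directions. We make no claim about the least favorable direction in that range.

\appendix
\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{lem}.}
(i) We use Theorem~4.6.1 of \citet{V18}. If $Y\in\R^{N\times q}$ has independent,
centered, isotropic rows with sub-Gaussian norm at most $K_0$, and $q+x\le N$,
then $\|Y^TY/N-\Id\|_S\le C\sqrt{(q+x)/N}$ with probability at least $1-2e^{-x}$.

Apply this to the whitened rows $I_f$ of $(U,W_R)$ with $x=4\ell+\log n$. A union
bound gives the singular value bounds. Applied to $(Z,U)$, whitened on the range
of its covariance, it gives the bounds on $Z^TZ$ and $Z^TU$. A $1/2$-net of the
unit sphere with at most $5^m$ points gives
$\PP\{\|z_i\|_2^2>C(m+x)\}\le e^{-x}$. This yields the bound on $\|D\|_S$, and
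also $\E\|D\|_F^2=\E\|z_1\|_2^4/n\le Cm^2/n$.

(ii) Fix a unit vector $h$. Put $\zeta_i=z_i(Yh)_i$, and
$\zeta_J=\sum_{i\in J}\zeta_i$ for $J\subseteq I$. The $\zeta_i$ are independent.
They are centered because $\E z_iw_i^T=0$, and
$\|b^T\zeta_i\|_{\psi_1}\le C\|b\|_2$ for all $b$. By Bernstein's inequality,
\begin{equation}\label{bern}
\|b^T\zeta_J\|_{L^q}\le C(\sqrt{nq}+q)\|b\|_2\le C\sqrt{nq}\,\|b\|_2,
\qquad1\le q\le4n .
\end{equation}
Let $q=4t$. Use the $1/2$-net again, together with (\ref{bern}) at exponent
$q+m\le4n$. This gives
\begin{equation}\label{normmom}
\big\|\,\|\zeta_J\|_2\big\|_{L^q}\le2\cdot5^{m/(q+m)}\,C\sqrt{n(q+m)}
\le C\sqrt{n(m+t)} .
\end{equation}
Averaging over a uniformly random subset $J$ of $I$, we have the decoupling
identity
\[
n\,h^TY^TH_{[I]}Yh=\sum_{i,i'\in I,\ i\ne i'}\zeta_i^T\zeta_{i'}
=4\,\E_J\big(\zeta_J^T\zeta_{I\setminus J}\big).
\]
For fixed $J$ the two sums are independent. Condition on $\zeta_{I\setminus J}$,
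apply (\ref{bern}), and then apply (\ref{normmom}). By Minkowski's inequality,
\[
\|h^TY^TH_{[I]}Yh\|_{L^q}\le C\sqrt{t(m+t)} .
\]
Note also that $Z_I^TY_Ih=\zeta_I$. By Markov's inequality, both bounds of the
lemma hold in the direction $h$ with probability at least $1-2e^{-4t}$. A union
bound over a $1/4$-net with at most $9^t\le e^{3t}$ points completes the proof.
\qed

\medskip\noindent\textbf{Proof of Theorem \ref{th:sdp}.}
\emph{Feasibility.} Let $L^o=Z(U^TZ/n)^{-1}$ and $E=2K_0W_{\cJ}^THW_{\cJ}$. Then
$(L^o)^TU=n\Id_m$. By Lemma~\ref{lem}(i),
$\|L^o\|_S^2/n\le(1+\op(1))/\lambda_{\min}(\Omega)$, and with probability tending
to one
\[
L^o(L^o)^T\preceq2K_0ZZ^T=2K_0n(D+H)\preceq C(m+\log n)\Id_n+2K_0nH .
\]
This gives the matrix inequality in (\ref{sdp}). For each pair $j,j'\le M$, apply
Lemma~\ref{lem}(ii) with all rows, $Y=W_{\{j,j'\}}$ and
$t=\lambda_j^2+\lambda_{j'}^2$. The total failure probability is at most
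$2M^{-2}$. The first bound, with $j=j'$, gives the constraint on $(L^o)^TW_j$.
For $j,j'\in\cJ$ we have $t(m+t)\le6m\lambda_j^2\lambda_{j'}^2$, so the second
bound gives the constraint on $E_{jj'}$. Hence $L^o$ is feasible. The claim about
$\widehat J$ follows from $\|L\|_S\le\|L^o\|_S$ and (\ref{init}).

\emph{Distribution.} Take $\sigma=1$, and let $P$ be the projection onto the
range of $L$. From $L^TU=n\Id_m$ we get $\htheta-\theta=L^T(\eps-Wh_{-G})/n$, so
\[
\hsigma_0^2\,T(\theta)=\|P\eps\|_2^2-2\eps^TPWh_{-G}+\|PWh_{-G}\|_2^2 .
\]
The same constraint and $\|U\|_S\le C\sqrt n$ give $L^TL\succeq cn\Id_m$. Hence
$P\preceq CLL^T/n$ and $\|PW_j\|_S\le C(m+\lambda_j^2)^{1/2}$. Write
$h_{(j)}=h_{G_j\setminus G}$ and $\kappa=\sum_j\lambda_j\|h_{(j)}\|_2$. By
(\ref{init}), $\kappa=\Op(k_0/\sqrt n)=\op(1)$.

The groups outside $\cJ$ contribute at most $C\kappa$ to $\|PWh_{-G}\|_2$. For
the remaining part $w=\sum_{j\in\cJ}W_jh_{(j)}$, the constraints give
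\[
\|Pw\|_2^2\le C(m+\log n)\|w\|_2^2/n+C\sqrt m\,\kappa^2 .
\]
To bound $\|w\|_2$ we use the matrix deviation inequality
\citep[Theorem~9.1.1]{V18}. For any bounded $\mathcal B\subset\R^p$ and
$\zeta\sim N(0,\Sigma)$, it states that
\[
\E\sup_{b\in\mathcal B}\big|\|Xb\|_2-\sqrt n\|\Sigma^{1/2}b\|_2\big|
\le C\,\E\sup_{b\in\mathcal B}|\zeta^Tb| .
\]
Take $\mathcal B=\{b:\|b\|_2^2\le k_0/n,\
\sum_j\lambda_j\|b_{G_j}\|_2\le k_0/\sqrt n\}$. Since
$\E\max_j\|\zeta_{G_j}\|_2/\lambda_j\le C$, the right side is at most
$Ck_0/\sqrt n$. By (\ref{init}), $w=Xb$ for some $b$ in an $\Op(1)$ multiple of
$\mathcal B$. So $\|w\|_2^2=\Op(k_0)$. As $(m+\log n)k_0/n=o(\sqrt m)$, we obtain
$\|PWh_{-G}\|_2^2=\op(\sqrt m)$.

For the cross term, let $\Pi_j$ be the projection onto the range of $PW_j$. Then
$\|\Pi_j\eps\|_2\le\|P\eps\|_2=\Op(\sqrt m)$. Gaussian concentration and a union
bound give $\max_j\|\Pi_j\eps\|_2/\lambda_j=\Op(1)$. Therefore
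\[
|\eps^TPWh_{-G}|\le\Op(1)\sum_j(m+\lambda_j^2)^{1/2}(\sqrt m\wedge\lambda_j)
\|h_{(j)}\|_2=\Op(\sqrt m\,\kappa)=\op(\sqrt m).
\]
Finally, $\hsigma_0-1=\Op(k_0/n+n^{-1/2})=\op(m^{-1/2})$. So
$T(\theta)=\|P\eps\|_2^2+\op(\sqrt m)$, and we conclude as in
Theorem~\ref{th:pivot}(ii). \qed

\medskip\noindent\textbf{Proof of Proposition \ref{prop}.}
\emph{Step 1: reduction.} Under both mixtures $y\sim N(0,\Id_n)$, independently
of $(a,v)$. It suffices to bound the distance between the conditional laws of
$X$, uniformly over $0<\|y\|_2^2\le2n$. Multiply $X$ on the left by an orthogonal
matrix whose first row is $y^T/\|y\|_2$. Given $(a,v)$, the rows stay independent
and keep their covariance. All but the first are now centered. The first has mean
$\|y\|_2(\rho a,\tau v)$ under (\ref{null}) and $\|y\|_2(\rho a,0)$ under
(\ref{alt}).

Under (\ref{null}), replace the covariance of the first row by $\Id_p$. The
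Kullback--Leibler divergence of this change is $-\frac12\log(1-\alpha^2)\to0$, so
it is negligible in total variation. Let $\xi$ consist of the first $m$
coordinates of the first row, and let $\mu=\rho\|y\|_2$. In both models
$\xi\sim N(\mu a,\Id_m)$ given $(a,v)$, independently of the other entries. Under
(\ref{alt}) those other entries are iid standard normal.

\emph{Step 2: the second moment.} Let $\mathcal L$ be the likelihood ratio of the
modified first mixture to the second. It is the likelihood ratio of the other
entries, averaged over the prior of $v$ and the posterior of $a$ given $\xi$. Let
$v,v'$ be independent prior draws. Independently of them, let $a,a'$ be
conditionally independent posterior draws given $\xi$. Put $\omega=v^Tv'$ and
$\varrho=a^Ta'$.

Let $\Lambda'$ correspond to $(a',v')$. The density ratios of $N(0,\Lambda)$ and
$N(0,\Lambda')$ to $N(0,\Id)$ have inner product
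\[
\det\{\Id-(\Lambda-\Id)(\Lambda'-\Id)\}^{-1/2}=(1-\alpha^2\varrho\omega)^{-1}
\]
under $N(0,\Id)$. Hence, once $\alpha^2\le1/2$,
\[
\E_1\mathcal L^2
=\E\big[e^{\tau^2\|y\|_2^2\omega}(1-\alpha^2\varrho\omega)^{-(n-1)}\big]
\le\E e^{t|\omega|},\qquad t=2n\tau^2+2n\alpha^2|\varrho| .
\]
The variable $\omega$ is symmetric and independent of $t$. Also
$e^{t|\omega|}\le2\cosh(t\omega)-1\{\omega=0\}$ and
$\PP\{\omega\ne0\}\le g/M'\le4M^{-2\nu}$. With $\phi(x)=\E e^{x\omega}$, it
follows that
\begin{equation}\label{second}
\E_1\mathcal L^2\le2\,\E\phi(t)-1+4M^{-2\nu}.
\end{equation}
The $g$ blocks are independent, so $\phi(x)=\{1+(\cosh^d(x/s)-1)/M'\}^g$. For
$x\ge0$ put $\psi(x)=\min\{x,x^2/(2s)\}$. Since $\cosh^d(x/s)\le e^{\psi(x)/g}$,
\begin{equation}\label{phi}
\phi(x)\le\min\big\{e^{\psi(x)},\ \exp(4M^{-2\nu}e^{\psi(x)/g})\big\}.
\end{equation}

\emph{Step 3: the posterior overlap.} The variables $ma_ia_i'$, $i\le m$, are iid
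signs, and $\varrho$ is their average. Let $\lambda=\mu/\sqrt m$. The posterior
mean of $\sqrt m\,a_i$ is $\tanh(\lambda\xi_i)$. So, with $N$ standard normal,
\[
\E\varrho=\E\tanh^2(\lambda\xi_1)=\E\big[\sqrt m\,a_1\tanh(\lambda\xi_1)\big]
=\E\tanh(\lambda^2+\lambda N)\in[0,\mu^2/m],
\]
because $\tanh$ is odd and $1$-Lipschitz. Put $\zeta=m(\varrho-\E\varrho)^2$.
Hoeffding's inequality gives $\PP\{\zeta>x\}\le2e^{-x/2}$.

We claim that $\sqrt{m+\ell}\,|\varrho|\le\sqrt{2\ell}+\sqrt{2\zeta}$. If
$m\le\ell$, this follows from $|\varrho|\le1$. If $m>\ell$, then (\ref{rho})
gives $\mu^2\le2n\rho^2\le\sqrt{m\ell}$. Thus
$|\varrho|\le\sqrt{\ell/m}+\sqrt{\zeta/m}$, and the claim follows. Consequently
\[
t=2c_0\sqrt k\,\big(\sqrt\ell+\sqrt{m+\ell}\,|\varrho|\big)
\le6c_0\sqrt{k(\ell+\zeta)} .
\]
If $s\ge\ell$, use $\psi(t)\le t^2/(2s)$ and $k\le2s$. If $s<\ell$, use
$\psi(t)\le t$ and $k\le2\ell$. In both cases
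\[
\psi(t)\le9c_0(\ell+\zeta)=\nu(\ell+\zeta)/4 .
\]

\emph{Step 4: conclusion.} On $\{\zeta\le\ell\}$ we have
$\psi(t)\le\nu\ell/2\le\nu g\log M$, so (\ref{phi}) gives
$\phi(t)\le\exp(4M^{-\nu})$. On $\{\zeta>\ell\}$ it gives
$\phi(t)\le e^{\zeta/4}$. Integrating the tail bound for $\zeta$, we get
\[
\E\phi(t)\le\exp(4M^{-\nu})+4e^{-\ell/4}\to1,
\]
because $\ell\ge\log M\to\infty$. By (\ref{second}), $\E_1(\mathcal L-1)^2\to0$
uniformly in $y$. This proves the proposition. \qed

\end{document}
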